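# Tsygan's microlocal category on an arbitrary symplectic manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsygan constructed ∞-local systems of morphisms between modules over an extended Fedosov algebra, under two topological hypotheses. We construct the theory on every symplectic manifold. For its flat version, we show that the hypothesis on $c_1$ can be dropped and that the hypothesis $\omega|_{\pi_2}=0$ is necessary and sufficient. We replace the twisted $A_\infty$ actions by strict ones and obtain a category strictly enriched in local systems of complexes. We also classify its objects and determine the object attached to any Lagrangian.

## 1. Introduction

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$. Let $p:\tilde M\to M$ be its universal cover, $\Gamma$ the deck group, and $\Pi=(\tilde M\times\tilde M)/\Gamma$ the fundamental groupoid.

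### Known results

Building on [T0], Tsygan [T] enlarged Fedosov's bundle of Weyl algebras to a bundle $\mathcal A_M$. It contains the exponentials $e^{\varphi/i\hbar}$ and a fourfold cover $\mathrm{Sp}^4$ of the symplectic group. He uses two hypotheses.

* **(H1)** $M$ has an $\mathrm{Sp}^4$-structure, that is, $2c_1=0$ in $H^2(M;\mathbb Z/4)$.
* **(H2)** $\omega$ vanishes on $\pi_2(M)$.

His main result is [T, Proposition 7.1, Theorem 7.2 and §8]. Under (H1), $\Pi$ acts on $\mathcal A_M$ up to inner automorphisms, with curvature $R=\omega/i\hbar$. Under (H1) and (H2) there is a *flat* action, meaning $R=0$, which he uses to define oscillatory modules. The standard Ext complex $\mathcal C(\mathcal V,\mathcal W)$ of two compatible modules then carries an $A_\infty$ action of $\Pi$. This action is *twisted*: it is assembled from local choices. It yields an ∞-local system $\mathbb R\mathrm{HOM}(\mathcal V,\mathcal W)$.

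Tsygan calls the hypotheses "most probably much too conservative". He defers the enriched category structure to later work, and computes morphisms for graphs in $\mathbb R^{2n}$ and lines in $T^2$. I know of no later improvement of these results. Tamarkin's sheaf-theoretic category [Ta] is a different construction.

### New results

Tsygan's algebra is a product of four blocks, indexed by the characters $\chi$ of the central subgroup $\{\pm1,\pm i\}\subset\mathrm{Sp}^4$. We work in one block, again denoted $\mathcal A_M$, and define $\epsilon\in\{0,1\}$ by $\chi(-1)=(-1)^\epsilon$. The Lagrangian objects lie in a block with $\epsilon=1$.

**Theorem A.** Let $M$ be arbitrary. Fix a lifted Fedosov connection with curvature $\theta$, and a closed form $R\in\frac1{i\hbar}\Omega^2(M;\mathbb R)+\Omega^2(M;\mathbb C)[[\hbar]]$.

1. Suppose that
$$\int_S(\theta-R)\in\epsilon\pi i\langle c_1,S\rangle+2\pi i\mathbb Z\qquad\text{for all }S\in\pi_2(M).\tag{$*$}$$
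Then $\Pi$ acts on $\mathcal A_M$ up to inner automorphisms, with curvature $R$.
2. Let $\epsilon=1$. If there is any such action with curvature $R$, however constructed, then $\int_S(\theta-R)$ is independent of $\hbar$ for every $S\in\pi_2(M)$.

In particular, for a suitable Fedosov connection, **every** $M$ carries an action with $R=\omega/i\hbar$, and every $M$ satisfying (H2) carries a flat action. For $\epsilon=1$, a flat action exists for some Fedosov connection **if and only if** (H2) holds.

For example, the theory exists on $\mathbb{CP}^2$, which violates both hypotheses. The flat theory exists on fake projective planes, which are aspherical but violate (H1) since $c_1^2=9$.

The existence statements pass to the product of the four blocks by choosing the connection block by block. If $c_1$ is even on spheres, Tsygan's choice $\theta=\omega/i\hbar$ serves for all four. Part 2 applies to any action on the product that preserves the blocks.

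Let $\mathbb F$ be the Novikov field of series $\sum a_je^{c_j/i\hbar}$ with $a_j\in\mathbb C((\hbar))$ and real $c_j\to+\infty$. Let $\mathcal A$ be the model algebra of §2.2, which depends only on $n$ and $\epsilon$.

**Theorem B.** Assume $(*)$, and take the action constructed in §3.

1. There is an explicit cocycle $\sigma\in Z^2(\Gamma;\mathbb F^\times)$ such that compatible modules are equivalent to dg modules over $\mathcal A\otimes_{\mathbb F}\mathbb F^\sigma[\Gamma]$. In particular, nonzero compatible modules exist.
2. There are global homotopy equivalences $\mathcal C\leftarrow\mathcal C^{\mathcal D}\to\mathcal C^\flat$ that strictly preserve Yoneda products and units. On $\mathcal C^\flat$, the groupoid $\Pi$ acts strictly and multiplicatively. Consequently $\mathcal C$ has a global, untwisted $A_\infty$ action.
3. Compatible modules form a category strictly enriched in local systems of complexes over $\mathbb F$. Its morphism objects $\mathrm{HOM}(\mathcal V,\mathcal W)$ are equivalent to Tsygan's $\mathbb R\mathrm{HOM}(\mathcal V,\mathcal W)$ when the latter are defined.

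**Theorem C.** Let $\epsilon=1$. Take either $R=\omega/i\hbar$ with $M$ arbitrary, or $R=0$ with (H2). Every connected immersed Lagrangian $L$ defines an object $\mathcal V_L$, extending Tsygan's construction. Under Theorem B it corresponds to $\mathcal H\otimes N_L$. Here $\mathcal H$ is the algebraic metaplectic module and $N_L$ is the explicit cyclic module (9).

1. For $R=\omega/i\hbar$, the object $\mathcal V_L$ is always nonzero. For $R=0$, it is nonzero exactly when $\omega$ vanishes on $\pi_2(M,L)$.
2. Its isomorphism class is invariant under exact Lagrangian regular homotopy, and hence under Hamiltonian isotopy.
3. The complex $\mathrm{HOM}(\mathcal V_{L_0},\mathcal V_{L_1})$ lies in degrees $\ge0$. Its $H^0$ is $\operatorname{Hom}_{\mathbb F}(N_{L_0},N_{L_1})$, with monodromy given by conjugation and with the usual composition.

I do not claim that the congruence in $(*)$ at order $\hbar^0$ is necessary for a fixed connection. The filtrations of [T, §9.3] are extra structure and are not studied here.

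Two ideas are borrowed. Section 3 uses the existence of $\mathrm{Mp}^c$-structures on all symplectic manifolds [RR]. Section 4 adapts Deligne's local Euler derivations [D, N]. An integrality condition like $(*)$ also governs Morita equivalence of ordinary star products [BW].

## 2. Definitions

Some conventions on convergence and on admissible cochains are left implicit in [T]. We fix them here.

### 2.1 Sheaves

The identities of [T] involve inverse images to $M^2,M^3,\dots$, and its modules come with a rule for taking inverse images [T, §8.1]. We build this into the definition.

A *sheaf over* a manifold $X$ assigns a space of sections to every smooth map $x:U\to X$, contravariantly in $U$ and with gluing along open covers. The inverse image $\mathcal F_x=x^*\mathcal F$ is then just restriction. It commutes with $\otimes$ and $\mathcal Hom$. All morphisms, including cochains, commute with inverse images. "Points" $x,y\in M$ and $g\in\Pi$ will mean arbitrary smooth maps.

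A sheaf over a point is called *absolute*. We use the same letter for its inverse image to any $X$. The dg modules in Theorem B(1) are absolute. We need one observation.

**(D)** Suppose that a sheaf $\mathcal F$ over $X\ni o$ has natural isomorphisms $\mathcal F_y\to\mathcal F_x$, for all $x,y$, compatible with composition. Then $\mathcal F$ is the inverse image of the absolute sheaf $\mathcal F_o$, and these isomorphisms become identities. Morphisms commuting with them come from unique absolute morphisms.

To see this, take $y$ to be the constant map $o$.

### 2.2 The model algebra

Let $\mathbb W=\mathbb C[w^1,\dots,w^{2n}][\hbar^{\pm1}]$ with the Moyal product, where $w=(\hat x,\hat\xi)$ and $[\hat\xi_j,\hat x_k]=i\hbar\delta_{jk}$. Give $w^a$ weight 1 and $\hbar$ weight 2, and let $\mathbb W_k$ be the part of weight $k$. Let $z$ generate the kernel of $\mathrm{Mp}\to\mathrm{Sp}$, and put
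$$G=(\mathrm{Mp}\times U(1))/\langle(z,(-1)^\epsilon)\rangle .$$
Its Lie algebra $\mathfrak{sp}\oplus i\mathbb R$ lies in $\mathbb W_0$, with $\mathfrak{sp}$ given by the real quadratic forms divided by $i\hbar$.

The absolute sheaf $\mathcal A$ has as local sections the series
$$\sum_j e^{\varphi_j/i\hbar}\sum_{k\ge k_j}\ \sum_{l=1}^{l_{jk}}a_{jkl}\,[g_{jkl}].\tag{1}$$
Here $a_{jkl}\in\Omega^\bullet(U)\otimes\mathbb W_k$, and $g_{jkl}:U\to G$ is smooth. The phases $\varphi_j$ are real and smooth; they are finite in number or tend to $+\infty$ locally uniformly. We impose $[\zeta g]=\zeta[g]$ for $U(1)$-valued $\zeta$. Two series are equal if, at each point, they agree after taking germs and collecting like terms.

The product and differential are determined by
$$[g]a=g(a)[g],\quad [g][h]=[gh],\quad d[g]=(dg\,g^{-1})[g],\quad de^{\varphi/i\hbar}=\tfrac{d\varphi}{i\hbar}e^{\varphi/i\hbar}.$$
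Since $\mathrm{Sp}^4=\mathrm{Mp}\times_{\{\pm1\}}\{\pm1,\pm i\}$, this is the $\chi$-block of Tsygan's algebra of forms.

The series involving neither the $w^a$ nor group elements form a central dg subalgebra $\mathcal O$. It is Tsygan's $\Omega^\bullet_{\mathbb K}$, and $\mathcal O(\mathrm{pt})=\mathbb F$. We call its sections *scalars*.

### 2.3 Fedosov connections

Let $g_{ij}$ be symplectic transition functions of $TM$. Gluing copies of $\mathcal A$ by conjugation with lifts of the $g_{ij}$ gives $\mathcal A_M$. A lifted Fedosov connection is given by one-forms $A_i$, with values in the weight completion of $\mathbb W$, such that
$$A_i=g_{ij}(A_j)-dg_{ij}\,g_{ij}^{-1},\qquad dA_i+A_i^2=\theta .$$
It induces the differential $\nabla=d+\operatorname{ad}A_i$ on $\mathcal A_M$. By Fedosov's theorem, every closed form $\theta\in\omega/i\hbar+\Omega^2(M;\mathbb C)[[\hbar]]$ occurs [F; T, §3.4].

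### 2.4 Actions up to inner automorphisms

A *line bimodule* is a graded bimodule, symmetric over $\mathcal O$, that locally has a section of degree zero generating it freely on each side. Connections on bimodules obey the Leibniz rule on both sides. Scalar curvatures add under tensor products.

An *action up to inner automorphisms with curvature $R$* consists of:

* a line $(\mathcal A_{M,x},\mathcal A_{M,y})$-bimodule $\mathcal K_g$ over $\Pi$, where $g:y\to x$;
* a connection on $\mathcal K$ with curvature $R_x-R_y$;
* associative horizontal isomorphisms $\mathcal K_g\otimes\mathcal K_h\to\mathcal K_{gh}$.

A *compatible module* is a graded $\mathcal A_M$-module $\mathcal V$ with a connection of curvature $R$ and associative horizontal isomorphisms $\mathcal K_g\otimes\mathcal V_y\to\mathcal V_x$. Morphisms have degree zero and preserve all the structure.

This is the definition of [T, §§5.7–5.8] with the local choices removed. Indeed, choose local generators $t_g$ and write
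$$t_ga=T_g(a)t_g,\qquad t_gt_h=c(g,h)t_{gh},\qquad\nabla t_g=-\alpha(g)t_g .$$
Associativity gives Tsygan's identities for $T$ and $c$. The Leibniz rule, the curvature condition and horizontality become his other three identities:
$$T_g\nabla T_g^{-1}=\nabla+\operatorname{ad}\alpha(g),\qquad\nabla\alpha(g)+\alpha(g)^2=R_y-R_x,$$
$$\alpha(g)+T_g\alpha(h)-c\,\alpha(gh)\,c^{-1}+\nabla c\cdot c^{-1}=0 .$$
Changes of generators are his equivalences $b(g)$. Conversely, his local data glue to such a $\mathcal K$.

## 3. Existence and classification

**Lemma 1.** There is a line $(\mathcal A_M,\mathcal A)$-bimodule $\mathcal E$ over $M$ with a connection of scalar curvature $\Theta=\theta+\epsilon\mu$. Here $\mu$ is an ordinary closed two-form, independent of the Fedosov connection, with $[\mu]=-\pi i\,c_1$.

*Proof.* Choose the $g_{ij}$ unitary, and choose a unitary connection with local forms $B_i$. The preimage of $U(n)$ in $\mathrm{Mp}$ is $\{(u,\zeta):\zeta^2=\det u\}$. Hence $u\mapsto((u,\zeta),\zeta^\epsilon)$ is a well-defined homomorphism $U(n)\to G$. It lifts $g_{ij}$ to a cocycle $\hat g_{ij}$ with
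$$d\hat g_{ij}\,\hat g_{ij}^{-1}=dg_{ij}\,g_{ij}^{-1}+\tfrac\epsilon2\operatorname{tr}_{\mathbb C}(dg_{ij}\,g_{ij}^{-1}).$$
So the forms $\hat A_i=A_i+\frac\epsilon2\operatorname{tr}_{\mathbb C}B_i$ satisfy $\hat A_i=\hat g_{ij}(\hat A_j)-d\hat g_{ij}\,\hat g_{ij}^{-1}$.

Let $\mathcal E$ consist of families of sections $s_i$ of $\mathcal A$ with $s_i=[\hat g_{ij}]s_j$, and put $(\nabla s)_i=ds_i+\hat A_is_i$. This is a bimodule connection. Its curvature is $\theta+\epsilon\mu$, where $\mu=\frac12d\operatorname{tr}_{\mathbb C}B_i$. Chern–Weil theory gives the class of $\mu$. ∎

If an $\mathrm{Sp}^4$-structure is given, we may instead use its cocycle with $\hat A_i=A_i$, so that $\Theta=\theta$. In that case $c_1$ is even. Everything below applies to either choice.

*Proof of Theorem A(1).* Put $\kappa=R-\Theta$. By $(*)$ and the Hurewicz theorem, the periods of $p^*\kappa$ lie in $2\pi i\mathbb Z$. Thus
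$$p^*\kappa=\kappa_0+d\beta,\qquad\beta\in\tfrac1{i\hbar}\Omega^1(\tilde M;\mathbb R)+\hbar\,\Omega^1(\tilde M;\mathbb C)[[\hbar]],$$
where the $\hbar^0$-coefficient $\kappa_0$ is the curvature of a complex line bundle with connection. Tensor that bundle with $(\mathcal O,d+\beta)$. We obtain a locally free $\mathcal O$-module $\mathcal N$ of rank one over $\tilde M$, with curvature $p^*\kappa$.

Let $\gamma\in\Gamma$. Since $\tilde M$ is simply connected, the line bundle is horizontally isomorphic to its pullback by $\gamma$. Also $\gamma^*\beta-\beta=df$ for some $f\in\frac1{i\hbar}C^\infty(\tilde M;\mathbb R)+\hbar C^\infty(\tilde M)[[\hbar]]$, and $e^{-f}$ is a unit of $\mathcal O$. Together these give horizontal isomorphisms $\lambda_\gamma:\mathcal N_{\tilde x}\to\mathcal N_{\gamma\tilde x}$. Take $\lambda_1=1$. Both ingredients are unique up to constants, so
$$\lambda_\gamma\lambda_\delta=\sigma(\gamma,\delta)^{-1}\lambda_{\gamma\delta}$$
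for a cocycle $\sigma$ with values in $\mathbb F^\times$.

These constants cancel in $\mathcal N_{\tilde x}\otimes\mathcal N_{\tilde y}^{-1}$. This module therefore descends to a module $\mathcal J$ over $\Pi$. Set
$$\mathcal K_g=\mathcal J_g\otimes_{\mathcal O}\mathcal E_x\otimes_{\mathcal A}\mathcal E_y^{-1}.\tag{2}$$
Its curvature is $\kappa_x-\kappa_y+\Theta_x-\Theta_y=R_x-R_y$. Contraction of inverse factors gives the associative horizontal multiplication. ∎

The choice $\theta=\omega/i\hbar-\epsilon\mu$ satisfies $(*)$ for $R=\omega/i\hbar$ on every $M$. It satisfies $(*)$ for $R=0$ whenever (H2) holds.

Tsygan's two actions [T, §7.2] are instances of (2), with $\mathcal E$ coming from the $\mathrm{Sp}^4$-structure. In the first, $\mathcal N$ is trivial. In the second, $\mathcal N$ comes from his twisted bundle with transition functions $e^{f_{jk}/i\hbar}$, which can be untwisted on $\tilde M$.

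*Proof of Theorem B(1).* Put $\mathcal V^\flat=\mathcal E^{-1}\otimes_{\mathcal A_M}\mathcal V$. By (2), this identifies compatible modules with $\mathcal A$-modules over $M$ that have a connection of curvature $\kappa$ and associative, horizontal, $\mathcal A$-linear isomorphisms
$$\mathcal J_g\otimes_{\mathcal O}\mathcal V_y^\flat\to\mathcal V_x^\flat.\tag{3}$$

Now pass to $\mathcal N^{-1}\otimes p^*\mathcal V^\flat$, a dg $\mathcal A$-module over $\tilde M$. The maps (3) become isomorphisms as in (D). Descent to $M$ becomes a family of lifts $u_\gamma$ of the deck transformations. These commute with the isomorphisms and satisfy
$$u_\gamma u_\delta=\sigma(\gamma,\delta)u_{\gamma\delta},$$
which are the defining relations of $\mathbb F^\sigma[\Gamma]$.

By (D), these data amount to an absolute dg $\mathcal A$-module $V$ with automorphisms $u_\gamma$ obeying the same relations. Each step is reversible, on objects and on morphisms. Explicitly,
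$$p^*\mathcal V^\flat=\mathcal N\otimes_{\mathcal O}V,\quad\text{with }\gamma\text{ acting by }\lambda_\gamma\otimes u_\gamma.\tag{4}$$
∎

## 4. The obstruction

The Poincaré lemma fails in $\mathcal O$, and formal oscillatory series cannot simply be integrated. Nevertheless the following form of Stokes' theorem holds.

**Lemma 2.** Let $S$ be a closed oriented surface and $\beta\in\Omega^2(S)((\hbar))$. If $\beta=d\eta$ with $\eta\in\mathcal O^1(S)$, then $\int_S\beta=0$.

*Proof.* Write $\beta=\sum(i\hbar)^k\beta_k$ and $b_k=\int_S\beta_k$. Using a finite partition of unity, write
$$\eta=\sum_je^{\varphi_j/i\hbar}\sum_{k\ge k_j}(i\hbar)^k\eta_{jk}.$$
Here $\eta_{jk}$ is supported in a compact set $K_j$, the phase $\varphi_j$ is defined near $K_j$, and $\min_{K_j}\varphi_j\to\infty$. Define measures on the interval $(-1,1)$ by
$$\nu_k(f)=\sum_j\int_Sf(\varphi_j)\,d\varphi_j\wedge\eta_{jk}.$$
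Only finitely many $j$ contribute, so $\nu_k=0$ for $k\ll0$. The measure $\nu_k$ has no atoms. Indeed, the regular part of a level set of $\varphi_j$ has measure zero, and $d\varphi_j$ vanishes on the rest.

Let $f\in C_c^\infty(-1,1)$. Expand the identity $d\eta=\beta$ and replace each $e^{\varphi/i\hbar}$ by $f(\varphi)$. This respects the collection of like terms, and gives
$$f(0)\beta_k=\sum_jf(\varphi_j)\,(d\eta_{jk}+d\varphi_j\wedge\eta_{j,k+1}).$$
Integration by parts yields
$$b_kf(0)=-\nu_k(f')+\nu_{k+1}(f).$$
If $\nu_k=0$, then $\nu_{k+1}=b_k\delta_0$. Since there are no atoms, $b_k=0$ and $\nu_{k+1}=0$. Induction on $k$ finishes the proof. ∎

Now let $\epsilon=1$. Let $\mathsf L$ be the space of continuous operators $\mathcal S(\mathbb R^n)\to\mathcal S'(\mathbb R^n)$, and put $\mathsf w=(q_j,i\partial/\partial q_j)$. We use the following standard facts [Fo, Chapters 2 and 4].

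* The Weyl symbol identifies $\mathsf L$ with $\mathcal S'(\mathbb R^{2n})$. The identity has symbol 1, and the operators $[\mathsf w^a,\cdot]$ become the coordinate derivatives, up to order and nonzero constants.
* The Weil representation of $\mathrm{Mp}$ on $\mathcal S(\mathbb R^n)$ is smooth, and $z$ acts by $-1$. Its derivative sends $Q(w)/i\hbar$ to the Weyl-ordered operator $Q(\mathsf w)/i$.

Define $\mathcal L$ as in (1), using series $\sum_je^{\varphi_j/i\hbar}\sum_{k\ge k_j}\hbar^{k/2}\ell_{jk}$ in which the $\ell_{jk}$ are smooth $\mathsf L$-valued forms. Let $w^a$ act as $\hbar^{1/2}\mathsf w^a$, and let $G$ act by the Weil representation. This makes $\mathcal L$ a dg $\mathcal A$-bimodule with a closed central section $1$.

**Lemma 3.**

1. A section of $\mathcal L$ commuting with all the $w^a$ lies in $\mathcal O\oplus\hbar^{1/2}\mathcal O$.
2. If sections $\beta^a$ of $\mathcal L^0$ satisfy $[\beta^a,w^b]+[w^a,\beta^b]=0$, then $\beta^a=[\ell,w^a]$ for some section $\ell$.

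*Proof.* Choose $\psi_0\in\mathcal S(\mathbb R)$ of integral 1. Let $J$ be minus the transpose of
$$\psi\mapsto\int_{-\infty}^t\Big(\psi-\psi_0\int\psi\Big).$$
On $\mathcal S'(\mathbb R)$ we have $\partial J=1$ and $J\partial=1-\mathrm{pr}$, where $\mathrm{pr}(\ell)$ is the constant $\langle\ell,\psi_0\rangle$. Apply these operators in each variable of $\mathbb R^{2n}$, and put $h_a=\mathrm{pr}_1\cdots\mathrm{pr}_{a-1}J_a$. Telescoping gives
$$\ell=\mathrm{pr}_1\cdots\mathrm{pr}_{2n}\ell+\sum_a h_a\partial_a\ell .$$
It also gives $\partial_b\sum_ah_a\beta_a=\beta_b$ whenever $\partial_a\beta_b=\partial_b\beta_a$ for all $a,b$.

All these operators are continuous and linear, so they act on $\mathcal L$ coefficient by coefficient. The two identities prove the two claims. ∎

*Proof of Theorem A(2).* Let $\mathcal K$ be any action. Take a smooth map $f:S=S^2\to M$ and a point $o\in S$. Since $S$ is simply connected, there is a smooth map $g:S\to\Pi$ with target $f$ and constant source $f(o)$. Then
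$$\mathcal F=\mathcal E_f^{-1}\otimes\mathcal K_g\otimes\mathcal E_{f(o)}$$
is a line $(\mathcal A,\mathcal A)$-bimodule over $S$ with curvature $\kappa=f^*(R-\Theta)$. In the rest of the proof we use only sections over open subsets of $S$.

Define a derivation $\mathsf E$ of $\mathcal A$ by
$$\mathsf E\big(e^{\varphi/i\hbar}a[g]\big)=\Big(k-\frac{2\varphi}{i\hbar}\Big)e^{\varphi/i\hbar}a[g]\qquad(a\text{ of weight }k).$$
It commutes with $d$, satisfies $\mathsf Ew^a=w^a$, and restricts to $2\hbar\partial_\hbar$ on $\mathcal O$.

Put $\mathcal F'=\mathcal L\otimes_{\mathcal A}\mathcal F$ and $\bar m=1\otimes m$. Call a $\mathbb C$-linear map $\Xi:\mathcal F\to\mathcal F'$ of degree zero an *Euler operator* if
$$\Xi(ma)=\Xi(m)a+\bar m\,\mathsf Ea\quad(a\in\mathcal A),\qquad\Xi(w^bm)=w^b\Xi(m)+w^b\bar m.\tag{5}$$

*Euler operators exist.* Choose a local generator $e$ of $\mathcal F$ and write $ea=T(a)e$. Put $\Xi_0(ea)=e\,\mathsf Ea$. Then
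$$\Xi_0(am)=a\,\Xi_0(m)+(T\mathsf ET^{-1}a)\,m .$$
The derivation $\Delta=T\mathsf ET^{-1}-\mathsf E$ kills scalars, and in particular kills $[w^a,w^b]$. By Lemma 3(2), $\Delta(w^a)\cdot1=[\ell,w^a]$ for some $\ell$. Therefore
$$\Xi(m)=1\otimes\Xi_0(m)-\ell\otimes m$$
satisfies (5). The conditions (5) are affine over smooth functions, so a partition of unity gives a global Euler operator $\Xi$.

*Conclusion.* Put $Z=\nabla\Xi-\Xi\nabla$. By (5), together with $[d,\mathsf E]=0$ and $dw^a=0$, the map $Z$ is right $\mathcal A$-linear and commutes with left multiplication by each $w^a$.

Evaluating on a local generator shows that a right-linear map $\mathcal F\to\mathcal F'$ has the form $m\mapsto\eta\otimes m$ for a unique section $\eta$ of $\mathcal L$. For $Z$, this $\eta$ commutes with the $w^a$. By Lemma 3(1), $\eta\in\mathcal O^1(S)\oplus\hbar^{1/2}\mathcal O^1(S)$. Finally,
$$d\eta\cdot\bar m=(\nabla Z+Z\nabla)m=\Xi(m)\kappa-\Xi(m\kappa)=-\bar m\,\mathsf E\kappa .$$
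So $d\eta=-2\hbar\partial_\hbar\kappa$. Discard the half-integer powers of $\hbar$ and apply Lemma 2. We get $\partial_\hbar\int_S\kappa=0$. Since $\Theta-\theta$ is independent of $\hbar$, this proves (2). ∎

For $R=0$, the coefficient of $\hbar^{-1}$ gives $\int_S\omega=0$. This completes the proof of Theorem A.

## 5. The strict enriched category

### 5.1 Standard complexes

We use the normalized standard complex
$$\mathcal C=C(\mathcal V,\mathcal A_M,\mathcal W)\subset\prod_{m\ge0}\mathcal Hom_{\mathcal O}(\mathcal A_M^{\otimes m}\otimes\mathcal V,\mathcal W)[-m].$$
It consists of the cochains that vanish when an algebra argument is 1. Its differential is $\mathbf d=\delta+(-1)^m\nabla$, where $\delta$ is the bar differential. Here $\nabla^2=0$, because the scalar curvatures of $\mathcal V$ and $\mathcal W$ cancel. The Yoneda product is strictly associative and unital.

**Lemma 4.** Let $\mathcal I$ be a dg $\mathcal O$-module over $M$, and let $h$ be an $\mathcal O$-linear map of degree $-1$ with $\mathbf dh+h\mathbf d=\pm1+N$. If $N$ is nilpotent, then $\mathcal I$ is contractible.

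*Proof.* The map $\pm1+N$ is an invertible chain map, and $h(\pm1+N)^{-1}$ is a contraction. ∎

In our applications, $N$ is induced by an operator that locally has the form $\sum dx^aN_a$ with $\mathcal O$-linear $N_a$. Then $N^{2n+1}=0$.

Tsygan uses all cochains, with an extra term $\iota_R=R\,\iota_1$ in the differential that inserts $R$. This term kills normalized cochains. The quotient of his complex by $\mathcal C$ has the usual $\delta$-contraction by cosimplicial operators, which commutes with $\nabla$. The remaining error term is a multiple of $R$, so Lemma 4 shows that the quotient is contractible. The inclusion of $\mathcal C$ is split as a map of graded modules. Hence it is a homotopy equivalence.

### 5.2 Proof of Theorem B(2)

Put $\mathcal C^\flat=C(\mathcal V^\flat,\mathcal A,\mathcal W^\flat)$. Tensoring both modules by the same rank-one $\mathcal O$-module with connection leaves this complex canonically unchanged. The $\mathcal A$-linear isomorphisms (3) therefore define a strict action of $\Pi$ on $\mathcal C^\flat$. This action preserves products and units.

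To compare $\mathcal C^\flat$ with $\mathcal C$, let $\mathcal D$ be the category with objects $0,1$ and
$$\mathcal D_{00}=\mathcal A,\quad\mathcal D_{11}=\mathcal A_M,\quad\mathcal D_{10}=\mathcal E,\quad\mathcal D_{01}=\mathcal E^{-1}.$$
The pair $\mathcal V_0=\mathcal V^\flat$, $\mathcal V_1=\mathcal V$ is a $\mathcal D$-module, and likewise for $\mathcal W$. Let $\mathcal C^{\mathcal D}$ consist of the normalized cochains
$$\phi(a_1,\dots,a_m;v)\in\mathcal W_{X_0},\qquad a_j\in\mathcal D_{X_{j-1}X_j},\quad v\in\mathcal V_{X_m}.$$
Put $r_0=\kappa$ and $r_1=R$. Then $\mathcal D_{XY}$ has curvature $r_X-r_Y$, while $\mathcal V_X$ and $\mathcal W_X$ have curvature $r_X$. The curvatures telescope, so $\mathcal C^{\mathcal D}$ is a complex.

Restriction to the object 1 maps $\mathcal C^{\mathcal D}$ to $\mathcal C$, and restriction to 0 maps it to $\mathcal C^\flat$. Both maps preserve products and units. Both are split surjections of graded modules, by extension by zero. So it suffices to contract the kernel $\mathcal I$ of restriction to an object $*\in\{0,1\}$.

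Locally on $M$, choose invertible sections $e_X\in\mathcal D_{X*}$ of degree zero, with $e_*=1$. For $a\in\mathcal D_{XY}$ and $v\in\mathcal V_Y$, put $a'=e_X^{-1}ae_Y$ and $v'=e_Y^{-1}v$. Define the prism operator
$$(h\phi)(a_1,\dots,a_m;v)=\sum_{j=0}^m(-1)^j\phi(a_1,\dots,a_j,e_{X_j},a'_{j+1},\dots,a'_m;v').$$
Since $e_Xa'=ae_Y$, the intermediate terms of $\delta h+h\delta$ cancel in pairs, leaving
$$((\delta h+h\delta)\phi)(a_1,\dots,a_m;v)=e_{X_0}\phi(a'_1,\dots,a'_m;v')-\phi(a_1,\dots,a_m;v).$$
The operator $h$ preserves normalized cochains and preserves $\mathcal I$. On $\mathcal I$ the first term on the right vanishes, so $\delta h+h\delta=-1$ there.

Since $\delta$ is $\mathcal O$-linear, a partition of unity $\{\chi_i\}$ gives a global operator $h=\sum\chi_ih_i$ with the same property. Thus $\mathbf dh+h\mathbf d=-1+N$, where $N=\pm(\nabla h-h\nabla)$. By the Leibniz rule, each term of $N$ contains a factor $d\chi_i$ or $\nabla(e_X^{\pm1})$. So $N$ locally has the form $\sum dx^aN_a$, and Lemma 4 contracts $\mathcal I$.

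We obtain homotopy inverse maps $\mathsf i:\mathcal C\to\mathcal C^\flat$ and $\mathsf r:\mathcal C^\flat\to\mathcal C$, with $\mathsf{ir}-1=[\mathbf d,H]$ for some $H$. Put
$$T(g_1,\dots,g_m)=\mathsf r\,g_1Hg_2H\cdots Hg_m\,\mathsf i .$$
Differentiating each factor $H$ gives
$$[\mathbf d,T(g_1,\dots,g_m)]=\sum_{j=1}^{m-1}(-1)^{j-1}\big(T(g_1,\dots,g_j)T(g_{j+1},\dots,g_m)-T(\dots,g_jg_{j+1},\dots)\big).$$
These are the $A_\infty$ relations of [T, §6.1], and all the operators are globally defined. ∎

### 5.3 Proof of Theorem B(3)

Let $V,W$ correspond to $\mathcal V,\mathcal W$, and put $\mathcal Q=C(V,\mathcal A,W)$. By (4), $p^*\mathcal C^\flat$ is the inverse image of the absolute complex $\mathcal Q$. Paths in $\tilde M$ act as identities, and $\gamma\in\Gamma$ acts by conjugation with $u_\gamma$. The cocycle $\sigma$ cancels under conjugation. Define
$$\mathrm{HOM}(\mathcal V,\mathcal W)=\tilde M\times_\Gamma\mathcal Q(\mathrm{pt}).\tag{6}$$
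This is a local system of complexes over $\mathbb F$. The Yoneda product and the units are $\Gamma$-equivariant, so (6) defines a strictly enriched category.

It remains to compare (6) with Tsygan's construction, which has two steps.

**First step.** He chooses local generators $t_g$ of $\mathcal K$ over products of charts $U_i\times U_j$. Different choices give equivalent results [T, §§6.2.5, 16.3]. A generator $t$ with $\nabla t=-\alpha t$ acts on cochains by
$$\mathcal T_t=\exp(\iota_\alpha)T_t,$$
where $T_t$ is conjugation by $t$ and $\iota_\alpha$ inserts $\alpha$. The exponential is a finite sum. The computation of [T, §6.2.4] shows that $\mathcal T_t$ is a chain isomorphism and that $\mathcal T_{tt'}=\mathcal T_t\mathcal T_{t'}$. It uses only the identities of §2.4, so it applies to generators of $\mathcal E$ as well. Every term of his higher operators inserts, as an argument of the cochain, a product of translates of the elements $c(g,h)^{\pm1}$ [T, §§6.2.2, 6.2.4].

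Choose
$$t_g=\tau_g\otimes e_i\otimes e_j^{-1},$$
where $e_i$ generates $\mathcal E$ on $U_i$ and $\tau_g$ generates $\mathcal J$. Then every $c(g,h)$ is a scalar. Hence all the higher operators vanish on normalized cochains. Also $\nabla\tau_g$ is a scalar multiple of $\tau_g$, so
$$\mathcal T_{t_g}=\mathcal T_{e_i}\circ g\circ\mathcal T_{e_j}^{-1},$$
where $g$ denotes the strict action on $\mathcal C^\flat$. Thus the isomorphisms $\mathcal T_{e_i}$ identify his operators with our strict action.

**Second step.** Over small balls $U$, he takes cochains of the groupoid $U\times U$ and passes to the limit [T, §§8.4, 16.3.2]. After lifting $U$ to $\tilde M$, the first step identifies this complex with the product totalization of the cosimplicial complex $q\mapsto\mathcal Q(U^{q+1})$.

Fix $o\in U$. Pullback along $(x_0,\dots,x_{q-1})\mapsto(o,x_0,\dots,x_{q-1})$ is an extra codegeneracy, and it commutes with the internal differential. Therefore the inclusion of $\mathcal Q(\mathrm{pt})$ is a homotopy equivalence. Its image is the subcomplex of invariant sections, so it is compatible with shrinking $U$ and with transport along paths. Hence (6) is equivalent to $\mathbb R\mathrm{HOM}$. ∎

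## 6. Lagrangian objects

Let $\epsilon=1$, and choose the Fedosov connection so that $\Theta=\omega/i\hbar$. Write $R=(1-s)\omega/i\hbar$, where either $s=0$, or $s=1$ and (H2) holds.

Choose a real one-form $\rho$ on $\tilde M$ with $d\rho=s\,p^*\omega$. Choose real functions $f_\gamma$ with $df_\gamma=\gamma^*\rho-\rho$ and $f_1=0$. In §3 we can then take
$$\mathcal N=(\mathcal O,\,d-\rho/i\hbar),\qquad\lambda_\gamma=e^{f_\gamma/i\hbar},\qquad\sigma(\gamma,\delta)=e^{(f_{\gamma\delta}-f_\gamma\circ\delta-f_\delta)/i\hbar}.\tag{7}$$

### 6.1 The metaplectic module

Let $\mathbb V=\mathbb C[\hat x][\hbar^{\pm1}]$, with $\hat\xi$ acting as $i\hbar\,\partial/\partial\hat x$. Let $P\subset G$ be the stabilizer of the span $\Lambda_0$ of the $\hat\xi_j$. As in [T, §9.2.1], $P$ acts on $\mathbb V$ compatibly with $\mathbb W$. This action preserves weights and the line $\mathbb C\cdot1$. Its derivative is the action of $\operatorname{Lie}P\subset\mathbb W_0$.

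The algebraic metaplectic module $\mathcal H$ is the completed induced module. Its sections are series as in (1), with terms $e^{\varphi/i\hbar}[g]v$ for $v\in\Omega^\bullet\otimes\mathbb V_k$. They are subject to $[gb]v=[g](bv)$ for $P$-valued $b$. It is an absolute dg $\mathcal A$-module, generated by the closed section $\mathbf 1=[1]1$.

**Lemma 5.** For every $\mathbb F$-vector space $N$, the morphisms of dg $\mathcal A$-modules $\mathcal H\to\mathcal H\otimes_{\mathbb F}N$ are exactly the maps $h\mapsto h\otimes\nu$ with $\nu\in N$.

*Proof.* A morphism is determined by the image of $\mathbf 1$ in $\mathcal H(\mathrm{pt})\otimes N$. Let $v$ be a component of this image in a basis of $N$. Then $P$ preserves $\mathbb Cv$, and the $\hat\xi_j$ kill $v$.

For each phase and weight, the coefficient of $v$ has finite support in the Lagrangian Grassmannian $G/P$. This support is $P$-invariant, so the identity component of $P$ fixes each of its points.

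The only such fixed point is $\Lambda_0$. Indeed, suppose a fixed Lagrangian $\Lambda$ contains a vector $w\notin\Lambda_0$. Applying transvections along vectors $w'\in\Lambda_0$ shows that $\Lambda$ contains every such $w'$ with $\omega(w,w')\ne0$. These vectors span $\Lambda_0$, which is impossible since $\dim\Lambda=n$.

So every coefficient of $v$ lies in $\mathbb V$. Being killed by the $\hat\xi_j$, it is independent of $\hat x$. Thus $v\in\mathbb F\mathbf 1$. ∎

### 6.2 The induced object

Let $j:L\to M$ be a Lagrangian immersion with $L$ connected. Lift it to $\tilde j:\tilde L\to\tilde M$, and write $\tilde j^*\rho=dF$. Then $n_L=e^{F/i\hbar}$ is a horizontal generator of $\tilde j^*\mathcal N$.

For $\ell\in\pi_1(L)$ and $\gamma=j_*\ell$, we have $\lambda_\gamma n_L(x)=c_\ell\,n_L(\ell x)$, where
$$c_\ell=e^{a_\ell/i\hbar},\qquad a_\ell=f_\gamma(\tilde jx)-\int_x^{\ell x}\tilde j^*\rho.\tag{8}$$
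Differentiation shows that $a_\ell$ is independent of $x$. By (7), the map $\ell\mapsto c_\ell u_{j_*\ell}$ is a homomorphism into the units of $\mathbb F^\sigma[\Gamma]$. Define
$$N_L=\mathbb F^\sigma[\Gamma]\Big/\sum_{\ell\in\pi_1(L)}\mathbb F^\sigma[\Gamma]\,(c_\ell u_{j_*\ell}-1).\tag{9}$$

The subbundle $TL$ reduces the structure group of our $G$-bundle over $L$ to $P$. Tsygan takes the associated bundle with fibre the completion of $\mathbb V$ and extends scalars to $j^*\mathcal A_M$. The result is the associated bundle with fibre $\mathcal H$, namely
$$\mathcal H_L=j^*\mathcal E\otimes_{\mathcal A}\mathcal H .$$
The section $n_L\otimes n_L^{-1}$ trivializes $\mathcal J$ along paths in $L$. So $\mathcal H_L$ is a compatible module for the pullback of $\mathcal K$ to the fundamental groupoid of $L$.

The induced module $\mathcal V_L$ of [T, §9.1] is generated by translates of $\mathcal H_L$, subject to equivariance along $L$. In other words, it is characterized by
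$$\operatorname{Hom}(\mathcal V_L,\mathcal W)=\operatorname{Hom}(\mathcal H_L,j^*\mathcal W).$$
We take this as the definition for all $M$.

*Proof of Theorem C.* By (4) and (D), a morphism $\mathcal H_L\to j^*\mathcal W$ is given on $\tilde L$ by $h\mapsto n_L\otimes\psi(h)$, for an absolute morphism $\psi:\mathcal H\to W$. This expression descends to $L$ exactly when $c_\ell u_{j_*\ell}\psi=\psi$ for all $\ell$. Such maps $\psi$ are the same as $\mathbb F^\sigma[\Gamma]$-linear morphisms $\mathcal H\otimes N_L\to W$. Hence $\mathcal V_L$ exists and corresponds to $\mathcal H\otimes N_L$.

(1) If $j_*\ell=1$, then $\ell$ bounds a disc $D$ in $M$, and (8) gives $a_\ell=-s\int_D\omega$. If one of these numbers is nonzero, the left ideal in (9) contains the invertible scalar $c_\ell-1$. Then $N_L=0$.

Otherwise the homomorphism $\ell\mapsto c_\ell u_{j_*\ell}$ factors through $\Gamma_L=j_*\pi_1(L)$. It makes $\mathbb F^\sigma[\Gamma]$ a free right $\mathbb F[\Gamma_L]$-module on coset representatives. So $N_L$ has a basis indexed by $\Gamma/\Gamma_L$ and is nonzero.

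(2) Let $j_t$ be a family of Lagrangian immersions, lifted continuously. Differentiate (8) using Cartan's formula. The endpoint terms cancel because $df_\gamma=\gamma^*\rho-\rho$, leaving
$$\frac{da_\ell}{dt}=-s\oint_\ell\omega(\partial_tj_t,dj_t).$$
This vanishes for an exact family. So $N_L$ does not change.

(3) The fibre of (6) is
$$\operatorname{Hom}_{\mathbb F}\big(N_{L_0},\,C(\mathcal H,\mathcal A,\mathcal H\otimes N_{L_1})(\mathrm{pt})\big).$$
The sheaves $\mathcal A$ and $\mathcal H$ lie in degrees $\ge0$ and are generated over $\mathcal O$ in degree zero. So there are no cochains of negative internal degree. The complex therefore lies in degrees $\ge0$, and its zero-cocycles are the morphisms of dg $\mathcal A$-modules. Lemma 5 identifies these with $\operatorname{Hom}_{\mathbb F}(N_{L_0},N_{L_1})$, compatibly with composition and with conjugation by the $u_\gamma$. ∎

### 6.3 Two consequences for the flat theory

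By Gromov's theorem [G], no closed embedded Lagrangian in $\mathbb R^{2n}$ is exact. By Theorem C(1), every such Lagrangian gives the zero object.

The Milnor fibre of an $A_3$ surface singularity is simply connected and satisfies (H1) and (H2). It contains two disjoint Lagrangian spheres, the end vanishing cycles of the $A_3$ chain. Both have $N_L=\mathbb F$, so they give isomorphic nonzero objects, although their mutual Floer cohomology vanishes. A general comparison with the Fukaya category must therefore use additional structure, such as the filtrations.
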